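\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{A Short Proof of the Perpetuity for the Supremum of a Stable Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo characterised the supremum of a stable process by a perpetuity equation, which they derived from the law of the concave majorant. We prove their theorem from the strong Markov property and scaling, by observing the process at two successive exponential times. Concave majorants, random walk approximations and quoted fluctuation identities are not needed. A separate short argument shows that the number of backward steps in their exact sampler has a geometric tail.
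\end{abstract}
\keywords{stable process; supremum; perpetuities; exponential time; perfect simulation}

\maketitle

\section{Introduction}

This note gives a one-page proof of Theorem~\ref{thm:main} below, which is due to Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo~\cite[Thm~1]{GMU19} and underlies their exact simulation algorithm for stable suprema. The proof, in Section~\ref{sec:perp}, restarts the process once at a first passage time and once at an exponential time, and then solves a linear equation for a characteristic function. Throughout, $\ov Y_t=\sup_{s\in[0,t]}Y_s$ and $x^+=\max\{x,0\}$. Our conventions and the textbook facts we use are listed in Appendix~\ref{app}.

\begin{thm}\label{thm:main}
Suppose that $Y$ is a stable process of index $\alpha\in(0,2]$ with $\rho=\p(Y_1>0)>0$. Take $U$ and $V$ uniform on $(0,1)$, $B$ with $\p(B=1)=1-\rho=1-\p(B=0)$, and $S$ distributed as $Y_1$ given $Y_1>0$, such that $B,U,V,S$ and $\ov Y_1$ are independent. Put $\Lambda=1+B(V^{1/\rho}-1)$. Then
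\begin{equation}\label{eq:perp}
\ov Y_1\eqd\Lambda^{1/\alpha}\Big(U^{1/\alpha}\,\ov Y_1+(1-U)^{1/\alpha}S\Big),
\end{equation}
and no law on $\mathbb{R}$ other than that of $\ov Y_1$ solves this equation.
\end{thm}

\subsection{The exact simulation algorithm}
For $\rho\in(0,1)$, Algorithm~1 of~\cite{GMU19} turns~\eqref{eq:perp} into a sampler by dominated coupling from the past. It goes back in time for a random number $\sigma$ of steps, until a dominating process certifies coalescence (see~\eqref{eq:sigma} for the definition of $\sigma$). The second theorem of~\cite{GMU19} states that $\sigma$ and its conditional mean, given the initial state $\Xi_0$ of an auxiliary chain, are finite a.s. It is proved there through the Harris recurrence of a time-reversed chain, and a quantitative bound on $\E\sigma$ is left open. We leave the algorithm unchanged and give a direct proof of a stronger statement. It is not needed for Theorem~\ref{thm:main}.

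\begin{thm}\label{thm:time}
The constant $\beta\in(0,1)$ in~\eqref{eq:beta} satisfies $\p(\sigma>n)\le\beta^n$ for all $n\ge0$. In particular $\E\sigma\le1/(1-\beta)$, so $\sigma$ and $\E[\sigma|\Xi_0]$ are finite a.s.
\end{thm}

\subsection{Related literature}
The proof of Theorem~\ref{thm:main} in~\cite{GMU19} has two stages. An intermediate perpetuity is read off from the stick-breaking description of the concave majorant of a L\'evy process~\cite{PU12}. A stationary chain built from that perpetuity is then unwound up to a geometric time. The simplest earlier route known to us replaces~\cite{PU12} by the elementary treatment in~\cite{GM22}, which still requires a path transformation for random walks and a limit theorem for their convex minorants. Below, the first stage is replaced by Proposition~\ref{prop:two} and the second by a line of algebra.

Both parts of Proposition~\ref{prop:two} are known. Part~(a) is the independence statement in the Wiener--Hopf factorisation; see~\cite{GP80} and~\cite[Ch.~VI]{Ber96} for proofs by excursion theory and~\cite{FG12} for one by Basu's theorem. We prove it by restarting at a first passage time, a device familiar from optimal stopping~\cite{DLT72,AK05} for which we claim no originality.

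The closest earlier work is that of Albrecher and Ivanovs~\cite{AI17}. Taking the Wiener--Hopf factorisation as given, they pair the descent in one exponential period with the ascent in the next. Part~(b) is, up to a change of sign, the two-period case of their Remark~3, and we deduce it from~(a) by the same pairing. Related recursions and decompositions appear in~\cite{KKPS11} and~\cite{BKM22}. Removing an exponential time by scaling and Mellin transforms is also standard for stable processes, see e.g.~\cite{Kuz11}. Our contribution is to notice that the two-period identity is all the fluctuation theory that Theorem~\ref{thm:main} requires, so that a complete proof from first principles is very short.

The proof of Theorem~\ref{thm:time} is a drift argument of the usual Foster--Lyapunov kind~\cite[Ch.~15]{MT09}. Exponential moments for the running times of related, $\varepsilon$-strong, algorithms were obtained in~\cite{GMU20}.

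Section~\ref{sec:perp} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:dom} that of Theorem~\ref{thm:time}.

\section{Stochastic Perpetuities}\label{sec:perp}

The first step does not use scaling.

\begin{prop}\label{prop:two}
Let $Y$ be a L\'evy process, $Y'$ a copy of $Y$, and $T,T'$ exponential variables with mean one, all four independent. Then
\begin{enumerate}
\item[(a)] $\ov Y_T$ and $\ov Y_T-Y_T$ are independent;
\item[(b)] $\ov Y_{T+T'}\eqd\ov Y_T+(Y'_{T'})^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $M=\ov Y_T$, and let $\Delta_t=\ov Y_t-Y_t$ be the drawdown of $Y$.

(a) Fix $x\ge0$ and put $\tau=\inf\{t\ge0:Y_t>x\}$. On $\{\tau<\infty\}$ we have $Y_\tau\ge x\ge Y_t$ for $t<\tau$, so $Y_\tau=\ov Y_\tau$. Hence $(\Delta_{\tau+t})_{t\ge0}$ is the drawdown of the restarted process $(Y_{\tau+t}-Y_\tau)_{t\ge0}$. The events $\{M>x\}$ and $\{\tau<T\}$ differ only within the null event $\{\tau=T\}$. Integrating out $T$ and applying the strong Markov property at $\tau$ gives, for bounded measurable $f$,
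\[
\E[f(\Delta_T);M>x]
=\E\Big[e^{-\tau}\int_0^\infty e^{-t}f(\Delta_{\tau+t})\,dt;\ \tau<\infty\Big]
=\E[e^{-\tau};\tau<\infty]\;\E f(\Delta_T).
\]
Taking $f=1$ identifies the first factor as $\p(M>x)$, which proves~(a).

(b) By the Markov property at $T$, the variable $M'=\sup_{t\in[0,T']}(Y_{T+t}-Y_T)$ is a copy of $M$, independent of $(M,\Delta_T)$. Moreover,
\[
\ov Y_{T+T'}=\max\{M,\,Y_T+M'\}=M+(M'-\Delta_T)^+.
\]
By~(a), the three variables $M$, $\Delta_T$, $M'$ are independent. Thus $M'-\Delta_T$ is independent of $M$ and has the same law as $M-\Delta_T=Y_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be a copy of $Y_1$ and let $G$ have density $te^{-t}$ on $(0,\infty)$, these being independent of each other and of the variables in the theorem. Since $(T,T')\eqd(GU,G(1-U))$, Proposition~\ref{prop:two}(b) and scaling give
\begin{equation}\label{eq:gamma}
G^{1/\alpha}\,\ov Y_1\eqd G^{1/\alpha}\Big(U^{1/\alpha}\,\ov Y_1+(1-U)^{1/\alpha}Z^+\Big).
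\end{equation}
On $\{Z\le0\}$, which has probability $1-\rho$, the bracket equals $U^{1/\alpha}\ov Y_1$. Given $Z>0$, it is distributed as
\[
H=U^{1/\alpha}\,\ov Y_1+(1-U)^{1/\alpha}S>0.
\]
In particular $\p(\ov Y_1=0)=(1-\rho)\p(\ov Y_1=0)$, so $\ov Y_1>0$ a.s.

For purely imaginary $s$, put $m(s)=\E\big[\ov Y_1^{\alpha s}\big]$ and $h(s)=\E[H^{\alpha s}]$. Raise both sides of~\eqref{eq:gamma} to the power $\alpha s$, take expectations and cancel $\E G^s=\Gamma(2+s)\ne0$. As $\E U^s=1/(1+s)$, we obtain
\[
m(s)=\frac{1-\rho}{1+s}\,m(s)+\rho\,h(s),
\qquad\text{that is,}\qquad
m(s)=\frac{\rho(1+s)}{\rho+s}\,h(s).
\]
On the other hand, the definition of $\Lambda$ gives
\begin{equation}\label{eq:Lambda}
\E\Lambda^s=\rho+(1-\rho)\frac{\rho}{\rho+s}=\frac{\rho(1+s)}{\rho+s},\qquad\operatorname{Re}s\ge0.
\end{equation}
Hence $m(s)=\E[(\Lambda^{1/\alpha}H)^{\alpha s}]$. The logarithms of the two sides of~\eqref{eq:perp} therefore have the same characteristic function, and~\eqref{eq:perp} follows.

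Uniqueness is the usual contraction argument. Let $g(t)$ be the modulus of the difference of the characteristic functions of two solutions, and let $A_1,A_2,\ldots$ be independent copies of $(\Lambda U)^{1/\alpha}$. Conditioning on $(\Lambda,U,S)$ in the equation gives $g(t)\le\E g(A_1t)$, and so $g(t)\le\E g(A_1\cdots A_nt)$ for all $n$. Since $0<A_1<1$ a.s., the product tends to $0$ a.s. As $g$ is bounded and continuous with $g(0)=0$, we conclude that $g\equiv0$.
\end{proof}

\section{The dominating process and the proof of Theorem~\ref{thm:time}}\label{sec:dom}

We first recall the definition of $\sigma$ from~\cite[Sec.~3]{GMU19}. Assume $\rho\in(0,1)$, fix $0<\delta<d<1/(\alpha\rho)$ and put $c=1/(1-e^{\delta-d})$. Let $(S_n,U_n,\Lambda_n)$, $n\in\mathbb{Z}$, be independent copies of $(S,U,\Lambda)$, and set
\begin{gather*}
a_n=\big(\Lambda_n^{-1/\alpha}-1\big)\Big(\frac{1-U_n}{U_n}\Big)^{1/\alpha}S_n,\qquad
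F_n=d+\frac1\alpha\log(\Lambda_nU_n),\qquad
R_n=\sup_{k\le n}\sum_{j=k}^{n-1}F_j,\\
\chi_n=(n-1)\wedge\inf\big\{k<n:S_k>e^{\delta(n-1-k)}\big\}.
\end{gather*}
The time $\chi_n$ is finite by the Borel--Cantelli lemma. The dominating process and the number of backward steps are
\begin{equation}\label{eq:sigma}
\begin{split}
D_n&=e^{R_n}\Big(c\,e^{(d-\delta)(\chi_n-n)}+\sum_{k=\chi_n}^{n-1}e^{-(n-1-k)d}(1-U_k)^{1/\alpha}S_k\Big),\\
\sigma&=\inf\{n\ge1:D_{-n}\le a_{-n}\}.
\end{split}
\end{equation}
The sequence $(D_n,a_n)_{n\in\mathbb{Z}}$ is stationary, so the tail of $\sigma$ can be estimated forwards in time:
\[
\p(\sigma>n)=\p(E_n),\qquad\text{where}\quad E_n=\{D_k>a_k\text{ for all }0\le k<n\}.
\]
This is why no time-reversed chain is needed.

Next we fix the constants. By~\eqref{eq:Lambda} we have $\E e^{\theta F_0}=e^{\theta d}\alpha\rho/(\alpha\rho+\theta)$ for $\theta\ge0$, which has negative derivative at $\theta=0$. Choose $\theta\in(0,\alpha\wedge1)$ with $\E e^{\theta F_0}<1$, and put
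\begin{equation}\label{eq:beta}
\begin{gathered}
r=\max\{\E e^{\theta F_0},e^{-\theta d}\},\qquad b=1+\E S^\theta,\qquad L=\frac{2b}{1-r},\qquad K=(2L)^{1/\theta},\\
\varepsilon=\p\big(a_0\ge K(c+K)\big),\qquad\beta=\max\Big\{1-\frac\varepsilon2,\ \frac{1+r}2\Big\}.
\end{gathered}
\end{equation}
Here $r<1$ and $b<\infty$. Also $\varepsilon>0$, since $\p(\Lambda_0<1)=1-\rho>0$ and $U_0$ can be arbitrarily small. Hence $\beta<1$.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Put $Q_n=\sum_{k<n}e^{-(n-1-k)d}S_k$ and $J_n=e^{\theta R_n}+Q_n^\theta$. Let $\mathcal{F}_n$ be generated by the triples $(S_k,U_k,\Lambda_k)$ with $k<n$. Then $R_n$, $Q_n$, $D_n$ and $E_n$ are $\mathcal{F}_n$-measurable, while $(a_n,F_n,S_n)$ is independent of $\mathcal{F}_n$.

Bounding the supremum in $e^{\theta R_0}$ by a sum and using the subadditivity of $x\mapsto x^\theta$, we get $\E J_0\le b\sum_{j\ge0}r^j\le L$. In the same way, the recursions $R_{n+1}=(R_n+F_n)^+$ and $Q_{n+1}=S_n+e^{-d}Q_n$ give
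\[
\E[J_{n+1}|\mathcal{F}_n]\le1+e^{\theta R_n}\,\E e^{\theta F_0}+\E S^\theta+e^{-\theta d}Q_n^\theta\le rJ_n+b.
\]
On $\{J_n\le2L\}$ we have $D_n\le e^{R_n}(c+Q_n)\le K(c+K)$, and therefore $\p(D_n\le a_n|\mathcal{F}_n)\ge\varepsilon$.

Write $p_n=\p(E_n)$ and $v_n=\E[J_n;E_n]$. The last two estimates, Markov's inequality and the inclusion $E_{n+1}\subset E_n$ yield
\[
p_{n+1}\le p_n-\varepsilon\,\p(E_n,\ J_n\le2L)\le(1-\varepsilon)p_n+\frac{\varepsilon v_n}{2L},
\qquad
v_{n+1}\le rv_n+bp_n.
\]
Since $p_0=1$, $v_0\le L$ and $rL+b=L(1+r)/2$, induction gives $p_n\le\beta^n$ and $v_n\le L\beta^n$ for all $n\ge0$. Summing over $n$ bounds $\E\sigma$.
\end{proof}

\appendix
\section{Conventions and standard facts}\label{app}

L\'evy processes start at $0$ and have c\`adl\`ag paths. As in~\cite{GMU19}, \emph{stable} means strictly stable: $(Y_{\lambda t})_{t\ge0}\eqd(\lambda^{1/\alpha}Y_t)_{t\ge0}$ for every $\lambda>0$. Consequently $Y_\xi\eqd\xi^{1/\alpha}Y_1$ and $\ov Y_\xi\eqd\xi^{1/\alpha}\ov Y_1$ for any finite time $\xi>0$ independent of $Y$. The assumption $\rho>0$ is needed for $S$ to be defined.

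The only result on L\'evy processes used in Section~\ref{sec:perp} is the strong Markov property~\cite[Ch.~I]{Ber96}: if $\tau$ is a stopping time of the usual augmented filtration of $Y$, then on $\{\tau<\infty\}$ the process $(Y_{\tau+t}-Y_\tau)_{t\ge0}$ is a copy of $Y$, independent of the past up to $\tau$. Section~\ref{sec:dom} also uses that a stable process has $\E|Y_1|^\theta<\infty$ for $0<\theta<\alpha$~\cite[Sec.~25]{Sat99}.

\end{document}
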